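\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[hmargin=30mm,top=30mm,bottom=35mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremain}{Theorem}
\renewcommand{\thetheoremain}{\Alph{theoremain}}
\newtheorem{corollarymain}[theoremain]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Fut}{\operatorname{Fut}}
\newcommand{\Past}{\operatorname{Past}}

\begin{document}

\title{Minimal homeomorphisms of open surfaces of finite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Le Calvez and Yoccoz, a punctured sphere has no minimal homeomorphism. Open surfaces of positive genus do have some, and we show that they are very constrained. Consider a minimal homeomorphism of an orientable surface of finite genus with an arbitrary set of ends, and extend it to the end compactification. Then either we get a torus homeomorphism without periodic points, or a single iterate fixes all periodic ends and is isotopic to the identity relative to every finite set of them. In particular the periods are bounded, and the set of ends cannot be a horseshoe. No differentiability and no invariant measure of full support are assumed. As an application, a homeomorphism isotopic to a pseudo-Anosov map is never minimal on the complement of a proper compact invariant set.
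\end{abstract}

\maketitle

\section{Introduction}

Throughout, surfaces are connected, orientable and without boundary, and a homeomorphism is \emph{minimal} if all its two-sided orbits are dense. A surface of finite genus can be written $\Sigma\setminus K$, where $\Sigma$ is a closed surface and $K$, the set of ends, is compact and totally disconnected \cite{Ri}. Every homeomorphism of $\Sigma\setminus K$ extends to $\Sigma$. Accordingly, we call a homeomorphism $f$ of a closed surface $\Sigma$ \emph{almost minimal} if there is a compact, totally disconnected, invariant set $K$, possibly empty, such that $f$ is minimal on $\Sigma\setminus K$. Almost minimal homeomorphisms are the same objects as minimal homeomorphisms of surfaces of finite genus.

The study of these maps goes back to a question of Ulam in the Scottish Book. Handel \cite{Ha} excluded the sphere with at least three punctures, and Le Calvez and Yoccoz \cite{LY} the sphere with any finite number of them. Franks \cite{Fr} found a proof based on the Conley index, and infinite invariant sets were studied by Salazar \cite{Sa}. These results concern arbitrary homeomorphisms, and genus zero is essential in them: all other open surfaces carry minimal flows \cite{Be}, and all but countably many time maps of such a flow are minimal.

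What remains of the theorem of Le Calvez and Yoccoz in positive genus? Cristofaro-Gardiner and Prasad \cite{CP} gave an answer for smooth area preserving maps with rational flux, using pseudo-holomorphic curves: no proper compact invariant set has a minimal complement. For general homeomorphisms the question was, to our knowledge, open. It was not known, for instance, whether an almost minimal map can be isotopic to a pseudo-Anosov map, or whether $K$ can be a horseshoe. The usual way of contradicting minimality is to find periodic orbits. This fails here, because a Cantor set has room for all the periodic orbits given by Nielsen theory or forcing theory. We show that it has no room for the way in which their stable and unstable sets cross.

\subsection{Main result and applications}

\begin{theoremain}\label{th:main}
Let $f$ be an almost minimal homeomorphism of a closed surface $\Sigma$. Then $\Sigma$ has positive genus, and exactly one of the following holds:
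\begin{enumerate}
\item $\Sigma$ is a torus and $f$ has no periodic point;
\item $f$ has a periodic point, and there exists $q\geq1$ such that $f^q$ fixes every periodic point of $f$ and is isotopic to the identity relative to every finite set of periodic points.
\end{enumerate}
\end{theoremain}

\begin{remarks*}
Minimal translations satisfy (1), and the minimal time maps of flows mentioned above satisfy (2). So, as far as periodic orbits can tell, every example in case (2) has an iterate that behaves like a flow. The assertion on the genus is obtained by Franks' argument and we claim no novelty for it. When $K$ is finite, the rest is close to Le Calvez's description \cite{LC} of non-wandering homeomorphisms with finitely many periodic points. The main content of the theorem is the case of an infinite set $K$.
\end{remarks*}

The first application concerns the size of the set of exceptional orbits.

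\begin{corollarymain}\label{co:continuum}
Let $f$ be a homeomorphism of a closed surface. Suppose that $f$ has periodic points of arbitrarily large period, or that $f$ has a periodic point and its mapping class has infinite order. Then the closure of the set of points with non-dense orbit contains a non-trivial continuum.
\end{corollarymain}

The second one is a Le Calvez--Yoccoz theorem in positive genus for arbitrary invariant sets, with no hypothesis other than the isotopy class.

\begin{corollarymain}\label{co:pA}
Let $f$ be a homeomorphism of a closed surface $M$, isotopic to a pseudo-Anosov map or to a linear Anosov map of the torus. If $\Lambda\neq M$ is compact and invariant, then $f$ is not minimal on $M\setminus\Lambda$. In particular, the points with non-dense orbit are dense in $M$.
\end{corollarymain}

\begin{remark*}
For such maps Garc\'ia-Sassi and Tal \cite{GT} construct a monotone factor with dense periodic points. This does not give the corollary, since the preimage of a dense set under a monotone map need not be dense.
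\end{remark*}

\subsection{Obstruction results}

Two statements lead to Theorem \ref{th:main}. The first one excludes horseshoes. Markov rectangles are defined in Section \ref{ss:markov}.

\begin{theoremain}\label{th:markov}
Let $f$ be an almost minimal homeomorphism of $\Sigma$. Let $N$ be a surface, $E\subset N$ a closed discrete set and $\pi:N\setminus E\to\Sigma$ a local homeomorphism. Let $g_1,g_2$ be homeomorphisms of $N$ that preserve $E$ and satisfy $\pi\circ g_i=f^m\circ\pi$ for some $m\geq1$. Then $(g_1,g_2)$ has no Markov rectangle.
\end{theoremain}

\begin{theoremain}\label{th:finite}
If $f$ is an almost minimal homeomorphism of a closed surface of genus at least two, then some iterate of $f$ is isotopic to the identity.
\end{theoremain}

Both rest on one observation. An infinite grid of stable and unstable continua encloses cells that are arbitrarily close to $K$. The unstable set of $K$ is dense, so it has to enter such a cell, and we show that it cannot.

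\begin{remark*}
The hardest case of Theorem \ref{th:finite} is that of Dehn twists. There we use the horseshoe criterion of Le Calvez and Tal \cite{LT}. The dichotomy in annular covers, and the use of the twist to make orbits cross, adapt the strategy by which Le Calvez \cite{LC} finds periodic points in these classes.
\end{remark*}

\subsection{Notations and organization of the paper}

We write $\overline X$ and $\Fr(X)$ for the closure and the frontier of $X$. The hyperbolic plane is $\HH$, and $\overline\HH$ is its compactification as a closed disk.

Section 2 collects preliminaries. In Section 3 we exclude grids and prove Theorem \ref{th:markov}. Sections 4 and 5 prove Theorem \ref{th:finite}. Section 6 deduces Theorem \ref{th:main} by means of branched covers, and proves the corollaries.

\section{Preliminaries}

In Sections 2 to 5, $f$ is an almost minimal homeomorphism of $\Sigma$ and $K$ is as in the definition.

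\subsection{Invariant sets and thin sets}

Every closed invariant set other than $\Sigma$ is contained in $K$. Since $f$ has a dense orbit and $\Sigma$ has no isolated point, the points whose forward and backward orbits are both dense form a residual set. Recall that a closed totally disconnected subset of a surface has a dense and connected complement.

\begin{lemma}\label{lm:cover}
Let $\pi:\Sigma'\to\Sigma$ be a connected covering, possibly branched over a finite subset of $K$, and let $f'$ be a lift of $f^m$, $m\geq1$. Every compact $f'$-invariant set $Z\neq\Sigma'$ is contained in $\pi^{-1}(K)$. In particular, $f'$ is almost minimal if $\Sigma'$ is compact.
\end{lemma}

\begin{proof}
The set $\pi(\Fr(Z))$ is compact, nowhere dense and $f^m$-invariant. The union of its $m$ iterates is nowhere dense and $f$-invariant, so it lies in $K$. Thus $Z\setminus\pi^{-1}(K)$ is open and closed in the connected dense set $\Sigma'\setminus\pi^{-1}(K)$. As $Z\neq\Sigma'$, it is empty.
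\end{proof}

The lemma allows us to replace $f$ by an iterate. We assume from now on that $f$ preserves the orientation.

\begin{definition*}
A set $X\subset\Sigma$ is \emph{forward thin} if $\bigcup_{n\geq0}f^n(X)$ is not dense. It is \emph{backward thin} if $\bigcup_{n\geq0}f^{-n}(X)$ is not dense.
\end{definition*}

These properties pass to subsets, closures and iterates.

\begin{lemma}\label{lm:thin}
If $X$ is forward thin, every neighborhood of $K$ contains $f^n(X)$ for all large $n$. The analogous statement holds for backward thin sets. If $X$ is forward thin and $Y$ is backward thin, then $X\cap Y\subset K$.
\end{lemma}

\begin{proof}
Let $X'$ be the closure of $\bigcup_{n\geq0}f^n(X)$. The compact sets $f^n(X')$ decrease to an invariant set different from $\Sigma$, hence to a subset of $K$. This proves the first two assertions. The orbit of a point of $X\cap Y$ accumulates only on $K$, so it is not dense.
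\end{proof}

\subsection{Markov rectangles}\label{ss:markov}

A \emph{rectangle} is an embedded copy $Q$ of $[0,1]^2$. A continuum in $Q$ is \emph{horizontal} if it meets the left and right sides, and \emph{vertical} if it meets the top and bottom sides. We use two standard facts of plane topology, and their analogues with the directions exchanged.
\begin{itemize}
\item[(R1)] A compact subset of $Q$ that meets every horizontal arc contains a vertical continuum.
\item[(R2)] Given infinitely many pairwise disjoint vertical continua, there are infinitely many pairwise disjoint, relatively open subsets of $Q$, each containing a vertical arc, whose frontiers in $Q$ lie in the union of the continua.
\end{itemize}
For (R2), extract a sequence of continua that is monotone from left to right, and take the regions between consecutive terms.

The next definition is a variant of the one of Kennedy and Yorke \cite{KY}.

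\begin{definition*}
Let $g_1,g_2$ be homeomorphisms of a surface $N$, possibly equal. A rectangle $Q\subset N$ is a \emph{Markov rectangle} for $(g_1,g_2)$ if there are compact sets $Q_i\subset Q\cap g_i^{-1}(Q)$ such that:
\begin{itemize}
\item $Q_1\cap Q_2=\emptyset$ and $g_1(Q_1)\cap g_2(Q_2)=\emptyset$;
\item for $i=1,2$, every horizontal continuum contains a continuum $C\subset Q_i$ such that $g_i(C)$ is horizontal.
\end{itemize}
\end{definition*}

Let $h$ be a homeomorphism of the open annulus, isotopic to the identity. There is a \emph{Birkhoff connection} from one end to the other if every neighborhood of the first has a forward iterate that meets any given neighborhood of the second.

\begin{theorem}[Le Calvez--Tal \cite{LT}]\label{th:LT}
Suppose that there is a Birkhoff connection from each end to the other, and that $h$ has two fixed points with different rotation numbers for some lift. Extend $h$ to the sphere by fixing the ends. Then there are $m\geq1$, a connected open subset $W$ of the sphere invariant by $h^m$, and a lift $g$ of $h^m|_W$ to the universal cover of $W$, such that $(g,g)$ has a Markov rectangle.
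\end{theorem}

This is Proposition D of \cite{LT}, with the horseshoe in the form in which it is constructed there. Let us indicate where to read this, in the numbering of the arXiv version. By the proof of Proposition D, the two ends have different rotation numbers in the annulus obtained by removing the two fixed points from the sphere. Choose an iterate and a lift for which these numbers have opposite signs, a corresponding maximal isotopy, and a transverse foliation. The ends form a Birkhoff cycle, and their transverse trajectories draw different loops. The proof of Proposition 28 (Section 4.3) then gives an admissible path with a transverse self-intersection. From such a path, the proof of Proposition 14 (Section 3.3) constructs the rectangle.

\subsection{Nielsen--Thurston theory}\label{ss:NT}

Suppose that $\Sigma$ has genus at least two, and identify its universal cover with $\HH$. Lifts of homeomorphisms extend to $\overline\HH$, and lifts that correspond under an isotopy agree on $\partial\HH$. Some iterate of $f$ is isotopic to the identity, or has a pseudo-Anosov component, or is isotopic to a \emph{multitwist} \cite{Th}. By this we mean a non-empty product of non-zero powers of Dehn twists about disjoint simple closed geodesics. We need two classical facts.
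\begin{itemize}
\item[(N1)] Regular periodic points are dense in a pseudo-Anosov component of the Thurston representative. Lift such a point to $\HH$, and take the lift of an iterate that fixes it and its four half-leaves. The corresponding lift $G$ of an iterate of $f$ has exactly four fixed points in $\partial\HH$. The ends of the unstable leaf are attracting for $G$ in $\overline\HH$, and the ends of the stable leaf are repelling in $\overline\HH$ (see \cite{HT}).
\item[(N2)] Suppose that $f$ is isotopic to a multitwist. Let $A$ be a component of the complement in $\HH$ of the lifts of the twisting geodesics. The lift $G_A$ of $f$ that fixes the limit set of $A$ pointwise has a fixed point in $\HH$. Indeed, the index of its Nielsen class is the Euler characteristic of the projection of $A$, which is negative (see \cite{JG}).
\end{itemize}

\section{Cells, grids and horseshoes}

\subsection{There is no small cell}

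\begin{proposition}\label{pr:cell}
Let $X$ be forward thin and $Y$ backward thin. There is a neighborhood $V$ of $K$ such that no non-empty open set $O$ satisfies both $\overline O\subset V$ and $\Fr(O)\subset X\cup Y$.
\end{proposition}

\begin{proof}
If $K$ is empty, take $V=\emptyset$. Otherwise choose a non-empty open set $D$, with $\overline D\cap K=\emptyset$, that is disjoint from $f^{-n}(Y)$ for all $n\geq0$. The set
$$\mathcal U=\{z\in\Sigma\mid f^{-n}(z)\notin D\text{ for all }n\geq0\}$$
is closed and backward thin, and contains $K\cup Y$. By Lemma \ref{lm:thin}, there is $n_0$ such that $f^{-n}(\mathcal U)$ misses $\overline D$ for $n\geq n_0$. Choose a neighborhood $V$ of $K$ such that $f^{-n}(V)$ misses $\overline D$ for $0\leq n<n_0$. Then the backward orbit of every point of $\mathcal U\cap V$ misses $\overline D$. We claim:
\begin{equation}\label{eq:clopen}
\text{a backward thin continuum $Z\subset V$ that meets $\mathcal U$ is contained in $\mathcal U$.}\tag{$*$}
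\end{equation}
Indeed, only finitely many of the sets $f^{-n}(Z)$, $n\geq0$, meet $\overline D$. So the points of $Z$ whose backward orbit misses $\overline D$ form an open subset of $Z$. This subset is $Z\cap\mathcal U$, which is also closed.

Next we construct an unstable continuum, by a classical argument of Birkhoff. Let $(B_j)$ be a sequence of closed disks shrinking to a point of $K$ and containing it. Let $n_j$ be the first $n\geq0$ such that $f^n(B_j)$ meets $\overline D$. This number is finite and tends to infinity with $j$. Let $C$ be a Hausdorff limit of a subsequence of $(f^{n_j}(B_j))$. It is a continuum that meets $K$ and $\overline D$, and $f^{-1}(C)\subset\mathcal U$. In particular $C$ is backward thin. Fix $x\in C\setminus K$. Its orbit is dense and its backward orbit accumulates only on $K$, so its forward orbit is dense.

Suppose now that $O$ is as in the statement. Choose $n$ such that $y=f^n(x)$ belongs to $O$ and such that $f^j(x)\in D$ for some $0\leq j\leq n$. Then $y\notin\mathcal U$. Let $Z$ be the component of $y$ in $f^n(C)\cap\overline O$. It is a backward thin continuum contained in $V$.

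If $f^n(C)\subset\overline O$, then $Z=f^n(C)$ meets $K$. If not, the boundary bumping theorem shows that $Z$ meets $\Fr(O)$. In this case $Z$ meets $Y$ or $X$, and $Z\cap X\subset K$ by Lemma \ref{lm:thin}. In all cases $Z$ meets $\mathcal U$. By \eqref{eq:clopen} we get $y\in\mathcal U$, a contradiction.
\end{proof}

\subsection{There is no infinite grid}

\begin{proposition}\label{pr:grid}
Let $Q$ be a rectangle in a surface $N$, and let $S,U\subset Q$ be compact. Let $\pi$ be a local homeomorphism from an open neighborhood of $S\cup U$ in $N$ to $\Sigma$, such that $\pi(S)$ is forward thin and $\pi(U)$ is backward thin. Then the following cannot both exist:
\begin{itemize}
\item a sequence $(V_n)$ of pairwise disjoint, relatively open subsets of $Q$, each containing a vertical continuum, whose frontiers in $Q$ lie in $S$;
\item a sequence $(H_n)$ of pairwise disjoint, relatively open subsets of $Q$, each containing a horizontal continuum, whose frontiers in $Q$ lie in $U$.
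\end{itemize}
\end{proposition}

\begin{proof}
Suppose that both exist. Passing to components, we may assume that these sets are connected. The $V_n$ then contain vertical arcs and are ordered from left to right. Only a leftmost one can meet the left side, and only a rightmost one the right side. After discarding finitely many terms, no $V_n$ meets the left or right side, and no $H_n$ meets the top or bottom side. So $O_n=V_n\cap H_n$ is a non-empty open subset of $N$, with $\Fr(O_n)\subset S\cup U$.

Use the Euclidean metric of $[0,1]^2$ on $Q$. If a point of $V_n$ is at distance at least $\varepsilon$ from $S$, then $V_n$ contains its $\varepsilon$-ball in $Q$. As the $V_n$ are disjoint, this occurs for finitely many $n$ only. The same holds for $H_n$ and $U$. Consequently, every neighborhood of $S\cap U$ contains $\overline{O_n}$ for large $n$.

By Lemma \ref{lm:thin}, $\pi(S\cap U)\subset K$. So, for large $n$, the set $\pi(O_n)$ is defined and open, and its closure lies in any prescribed neighborhood of $K$. Its frontier lies in $\pi(\Fr(O_n))\subset\pi(S)\cup\pi(U)$. This contradicts Proposition \ref{pr:cell}.
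\end{proof}

\subsection{Proof of Theorem \ref{th:markov}}

We may assume that $m=1$. Suppose that $Q$ is a Markov rectangle. For $\xi=(\xi_j)_{j\geq0}\in\{1,2\}^{\N}$, define
\begin{align*}
S_\xi&=\{y\mid g_{\xi_{j-1}}\cdots g_{\xi_0}(y)\in Q_{\xi_j}\text{ for all }j\geq0\},\\
U_\xi&=\{y\mid g_{\xi_{j-1}}^{-1}\cdots g_{\xi_0}^{-1}(y)\in g_{\xi_j}(Q_{\xi_j})\text{ for all }j\geq0\}.
\end{align*}
The $S_\xi$ are pairwise disjoint compact subsets of $Q$, and so are the $U_\xi$.

Applying the Markov property repeatedly, we find in any horizontal continuum a nested sequence of continua whose intersection lies in $S_\xi$. By (R1), $S_\xi$ contains a vertical continuum. Applying it with the symbols $\xi_n,\dots,\xi_0$ in this order, we find a horizontal continuum whose points satisfy the conditions $j\leq n$ in the definition of $U_\xi$. A Hausdorff limit of these is a horizontal continuum in $U_\xi$.

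For a subshift $\Xi\subset\{1,2\}^{\N}$, the sets $S_\Xi=\bigcup_{\xi\in\Xi}S_\xi$ and $U_\Xi=\bigcup_{\xi\in\Xi}U_\xi$ are compact. There are uncountably many pairwise disjoint infinite subshifts, for example the Sturmian ones. Their sets $S_\Xi$ are pairwise disjoint, so only countably many of them have interior or meet $E$. The same holds for the sets $U_\Xi$. Choose $\Xi$ such that $S_\Xi$ and $U_\Xi$ are nowhere dense and miss $E$.

The set $\pi(S_\Xi)$ is compact, nowhere dense and forward invariant, so it is forward thin. Likewise $\pi(U_\Xi)$ is backward thin. Since $\Xi$ is infinite, (R2) provides the two sequences excluded by Proposition \ref{pr:grid}. \qed

\section{Pseudo-Anosov components}

In this section and the next one, $\Sigma$ has genus at least two.

\begin{proposition}\label{pr:pA}
No iterate of $f$ has a pseudo-Anosov component.
\end{proposition}

\begin{proof}
Suppose otherwise. Choose lifts of two distinct regular periodic points in the same product chart of the invariant foliations. Each of the two stable leaves then crosses each of the two unstable leaves. Let $G_1,G_2$ be lifts of a common iterate of $f$ associated with these points by (N1).

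The circle $\partial\HH$ is a union of four consecutive closed arcs $\beta^-,\alpha^-,\beta^+,\alpha^+$ with the following property. The interior of $\beta^\pm$ contains one attracting fixed point of each $G_i$, and the interior of $\alpha^\pm$ contains one repelling fixed point of each $G_i$. Each arc lies in the basins, for $G_i$ or for $G_i^{-1}$, of the two fixed points that it contains. These basins are open in $\overline\HH$.

In the disk model, let $Q\subset\HH$ be a closed round disk centered at the origin. Let $B^\pm$ and $A^\pm$ be the closed sectors of $\overline\HH\setminus\operatorname{Int}(Q)$ that face $\beta^\pm$ and $\alpha^\pm$. If $Q$ is large enough, the sectors lie in the same basins as the arcs. So, for large $n$ and $i=1,2$,
$$G_i^n(B^\pm)\subset B^\pm\setminus Q,\qquad G_i^{-n}(A^\pm)\subset A^\pm\setminus Q.$$
View $Q$ as a rectangle with left side $Q\cap B^-$ and right side $Q\cap B^+$. The image under $G_i^n$ of a horizontal continuum meets $B^-$ and $B^+$ and misses $A^-\cup A^+$. Hence it contains a horizontal continuum.

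Set $Q_i=Q\cap G_i^{-n}(Q)$. No positive power of $G_1$ equals the same power of $G_2$, because their fixed points at infinity differ. So the deck transformations $G_2^nG_1^{-n}$, $n\geq1$, are pairwise distinct, and so are the deck transformations $G_2^{-n}G_1^n$. For large $n$, both move $Q$ off itself. This gives $Q_1\cap Q_2=\emptyset$ and $G_1^n(Q_1)\cap G_2^n(Q_2)=\emptyset$. Thus $Q$ is a Markov rectangle for $(G_1^n,G_2^n)$, contradicting Theorem \ref{th:markov}.
\end{proof}

\section{Multitwists}

We suppose in this section that $f$ is isotopic to a multitwist, and we construct a grid. The resulting contradiction, together with Proposition \ref{pr:pA}, proves Theorem \ref{th:finite}.

\subsection{Orientation of the dual tree}

Call \emph{edges} the lifts to $\HH$ of the twisting geodesics, and \emph{vertices} the components of their complement. They form a tree $\mathcal T$. Let $\mathcal G$ be the group of all lifts of all powers of $f$. We write $\ell(\gamma)=n$ if $\gamma$ lifts $f^n$. The group $\mathcal G$ acts on $\mathcal T$ through its action on $\partial\HH$.

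The lift $G_A$ of (N2) fixes every edge adjacent to $A$ and commutes with its stabilizer in the deck group. If the edge $e$ joins $A$ to $B$, this stabilizer has a generator $T_e$ such that
\begin{equation}\label{eq:twist}
G_B=T_e^{k}G_A,\qquad k\geq1.
\end{equation}

\begin{lemma}\label{lm:oneway}
Let $h$ be the homeomorphism induced by $G_A$ on the annulus $\HH/T_e$. There is a Birkhoff connection between the ends of this annulus in exactly one direction.
\end{lemma}

\begin{proof}
By (N2) and \eqref{eq:twist}, $h$ has fixed points with rotation numbers $0$ and $-k$. Suppose that there are connections in both directions. Then Theorem \ref{th:LT} gives a Markov rectangle in the universal cover $N$ of an open subset of the sphere. Let $E\subset N$ be the preimage of the two ends. The composition $N\setminus E\to\HH/T_e\to\Sigma$ is a local homeomorphism, and Theorem \ref{th:markov} is contradicted.

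Suppose that there is no connection. Then some neighborhood of one end has all its iterates disjoint from a neighborhood of the other end. The frontier of the union of these iterates is compact and invariant, and it separates the annulus. This contradicts Lemma \ref{lm:cover}.
\end{proof}

Orient each edge of $\mathcal T$ in the direction of its connection. This orientation is $\mathcal G$-invariant. An edge $e$ bounds two closed half-planes, its \emph{tail} and its \emph{head}, and connections go from the first to the second. Given $R>0$, let $F(e)$ be the set of points at distance more than $R$ from the tail. Let $P(e)$ be the set of points at distance more than $R$ from the head.

Say that $y\in\HH$ is \emph{beyond $e$ at time $n$} if $\gamma y\in F(\gamma e)$, and \emph{before $e$ at time $n$} if $\gamma y\in P(\gamma e)$, where $\ell(\gamma)=n$. This does not depend on the choice of $\gamma$. There are finitely many edges up to deck transformations. So, by Lemma \ref{lm:oneway}, we can fix $R$ such that, for every edge $e$:
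\begin{itemize}
\item[(a)] no point is beyond $e$ at some time and before $e$ at a later time;
\item[(b)] some point is before $e$ at time $0$ and beyond $e$ at a later time.
\end{itemize}

\subsection{Itineraries}

Let $v(y)$ be the vertex that contains $y$. For points on edges, choose one of the two adjacent vertices, equivariantly under deck transformations. The \emph{itinerary} of $y$ is the sequence
$$t_n(y)=\gamma^{-1}v(\gamma y),\qquad \ell(\gamma)=n.$$
It satisfies $t_n(\gamma y)=\gamma\,t_{n+\ell(\gamma)}(y)$ for all $\gamma\in\mathcal G$. For a fixed $n$, the vertices $t_n(y')$ and $t_n(y)$ are equal or adjacent when $y'$ is close to $y$.

Distinct edges are at a definite distance from each other in $\HH$. So there is an integer $L$ with the following two properties. If $t_n(y)$ is at distance at least $L$ from $e$ in $\mathcal T$, then $y$ is beyond or before $e$ at time $n$, according to the side of $t_n(y)$. Edges at distance at least $L$ in $\mathcal T$ are at distance more than $2R$ in $\HH$.

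\begin{lemma}\label{lm:itinerary}
\begin{enumerate}
\item If $n_1\leq n_2\leq n_3$, then $t_{n_2}(y)$ is at distance at most $2L+1$ from the segment $[t_{n_1}(y),t_{n_3}(y)]$ of $\mathcal T$.
\item If the projection of $x\in\HH$ has dense forward and backward orbits, then $t_n(x)$ converges to two distinct ends of $\mathcal T$ as $n\to-\infty$ and $n\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, some edge separates $t_{n_2}(y)$ from the other two vertices and is at distance at least $L$ from all three. This contradicts (a), whatever the orientation of the edge.

By (1), to prove (2) it is enough to show that both halves of the itinerary are unbounded. We treat the forward half, the other one being symmetric. By (b), there are an edge $e$, an integer $m\geq1$ and a bounded non-empty open set $\Omega$ whose points are before $e$ at time $0$ and beyond $e$ at time $m$. Choose $\gamma_j\in\mathcal G$ with $\gamma_jx\in\Omega$, such that the numbers $n_j=\ell(\gamma_j)$ are positive and $n_{j+1}>n_j+m$. Set $e_j=\gamma_j^{-1}e$. The point $x$ is before $e_j$ at time $n_j$ and beyond $e_j$ at time $n_j+m$. By (a), the $e_j$ are distinct. The distance from $e_j$ to $t_{n_j}(x)$ is bounded.

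Suppose that the forward itinerary is bounded. After extraction, the $e_j$ are all at the same distance from $t_0(x)$, and they all point away from it or all point towards it. In the first case their heads are pairwise disjoint. By (a), for every $J$, at a late enough time $x$ is before none of $e_1,\dots,e_J$. So some point of $\HH$ is within distance $R$ of $J$ disjoint half-planes bounded by edges. In the second case the tails are pairwise disjoint. By (a), at time $0$ the point $x$ is beyond no $e_j$, and we reach the same conclusion. This is absurd, because the number of edges that meet a ball of radius $R$ is uniformly bounded.
\end{proof}

Let $\Fut(e)$ be the set of points that are beyond $e$ at some time, and $\Past(e)$ the set of points that are before $e$ at some time.

\begin{lemma}\label{lm:future}
The following properties hold, as well as their analogues for the sets $\Past(e)$, with tails and backward thin sets.
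\begin{enumerate}
\item The set $\Fut(e)$ is open and connected, it contains $F(e)$, and $\gamma\Fut(e)=\Fut(\gamma e)$ for $\gamma\in\mathcal G$.
\item If $e$ and $e'$ have disjoint heads and are at distance at least $L$ in $\mathcal T$, then $\Fut(e)\cap\Fut(e')=\emptyset$.
\item If $Q\subset\HH$ is compact and $\mathcal E$ is a set of edges that is bounded in $\mathcal T$, then $\bigcup_{e\in\mathcal E}Q\cap\Fr(\Fut(e))$ projects to a forward thin set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be a lift of $f$ that fixes $e$. Then $\Fut(e)=\bigcup_{n\in\Z}G^{-n}(F(e))$. Each set in this union is connected and contains the trace on $\HH$ of a neighborhood of the open ideal arc of the head of $e$. So any two of them meet, and (1) follows.

By (a), at all late times a point of $\Fut(e)\cap\Fut(e')$ is before neither edge. So some point of $\HH$ is within distance $R$ of the heads of both $\gamma e$ and $\gamma e'$, for some $\gamma$. These half-planes are more than $2R$ apart. This proves (2).

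To prove (3), let $y\in Q\cap\Fr(\Fut(e))$ and $n\geq0$. Choose $y'\in\Fut(e)$ so close to $y$ that their itineraries differ by at most $1$ at times $0$ and $n$. By (a), for large $m$ the vertex $t_m(y')$ is on the head side of $e$ or within distance $L$ of $e$. By Lemma \ref{lm:itinerary}(1), the vertex $t_n(y)$ is therefore on the head side of $e$, or within a distance depending only on $L$ of the segment from $t_0(y)$ to $e$. Since $y\notin\Fut(e)$, in the first case it is within distance $L$ of $e$.

So the forward itineraries of all the points under consideration have diameter at most some constant $c$. This bound passes to their images under every $\gamma$ with $\ell(\gamma)\geq0$. On the other hand, by Lemma \ref{lm:itinerary}(2), there is a non-empty open set of points whose forward itineraries have diameter greater than $c$. This proves (3).
\end{proof}

\subsection{Construction of a grid}

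Fix $x$ as in Lemma \ref{lm:itinerary}(2), and consider the line of $\mathcal T$ that joins the two ends of its itinerary. The point $x$ passes from one side of each edge of this line to the other. By (a), these edges are oriented towards the forward end. Moreover $x$ is before each of them at all early times, and beyond it at all late times.

Enumerate these edges as $(e_j)_{j\in\Z}$, and set $e^\pm=e_{\pm(L+3)}$. Let $A$ and $B$ be the vertices at the tail and at the head of $e_0$. Write $T=T_{e_0}$, so that $G_B=T^kG_A$ with $k\geq1$. Let $\mathcal Z\cong\Z^2$ be the group generated by $T$ and $G_A$. It fixes $e_0$.

The element $T^aG_B^n$ moves $e_1$ if $a\neq0$. If $a=0$ and $n\neq0$, it moves $e_2$, by \eqref{eq:twist} applied to $e_1$. So the edges $\gamma e_2$, $\gamma\in\mathcal Z$, are distinct. Hence the edges $\gamma e^+$ have disjoint heads and are at distance at least $L$ from each other. By Lemma \ref{lm:future},
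\begin{equation}\label{eq:disjoint}
\text{the sets $\Fut(\gamma e^+)$, $\gamma\in\mathcal Z$, are pairwise disjoint,}
\end{equation}
and in the same way so are the sets $\Past(\gamma e^-)$.

Say that an ideal point of the head of $T^je_1$, or of the tail of $T^je_{-1}$, has \emph{position} $j$. On both sides of $e_0$, positions increase towards the same endpoint of $e_0$. Consider a path that crosses $\HH$ from position $u$ on the tail side of $e_0$ to position $w$ on its head side. It meets every path from position $u'$ on the tail side to position $w'$ on the head side such that $(u-u')(w-w')<0$.

\medskip
\emph{Barriers.} Let $\gamma\in\mathcal Z$. If $\ell(\gamma)$ is large and positive, then $\gamma x\in\Past(\gamma e^-)\cap F(\gamma e^+)$. So there is a path
$$b_\gamma\subset\Past(\gamma e^-)\cup F(\gamma e^+)$$
from an ideal point of the tail of $\gamma e^-$ to an ideal point of the head of $\gamma e^+$. If $\ell(\gamma)$ is large and negative, there is similarly such a path
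$$b_\gamma\subset P(\gamma e^-)\cup\Fut(\gamma e^+).$$
The lift $G_A$ fixes $e_{-1}$ and $G_B$ fixes $e_1$. By \eqref{eq:twist}, the positions of the endpoints of $b_\gamma$, on the tail and head sides, are
$$(a,\,a-kn)\ \text{ if }\gamma=T^aG_A^{n},\qquad (a-kn,\,a)\ \text{ if }\gamma=T^aG_B^{-n}.$$

\medskip
\emph{The rectangle.} Fix a large $n_0\geq3$. For $a,a'\in\{-1,1\}$, set
$$\Pi_a=\Past(T^aG_A^{n_0}e^-),\qquad\Phi_{a'}=\Fut(T^{a'}G_B^{-n_0}e^+).$$
The barriers of $\gamma=T^aG_A^{n_0}$ and $\gamma'=T^{a'}G_B^{-n_0}$ meet, because $(a-a'+kn_0)(a-a'-kn_0)<0$. By \eqref{eq:disjoint} and its analogue, $F(\gamma e^+)$ misses $\Phi_{a'}$ and $P(\gamma'e^-)$ misses $\Pi_a$. The sets $F(\gamma e^+)$ and $P(\gamma'e^-)$ lie on different sides of $e_0$. Hence $\Pi_a\cap\Phi_{a'}\neq\emptyset$ for all four choices of signs.

Choose paths $\rho_{\pm1}\subset\Pi_{\pm1}$ that start at ideal points of position $\pm1$ on the tail side and meet both $\Phi_{-1}$ and $\Phi_1$. Then choose paths $\sigma_{\pm1}\subset\Phi_{\pm1}$ that start at ideal points of position $\pm1$ on the head side and meet both $\rho_{-1}$ and $\rho_1$.

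In each $\sigma_{\pm1}$, take an arc from $\rho_{-1}$ to $\rho_1$ whose interior misses these two paths. Join the endpoints of these two arcs by an arc in $\rho_{-1}$ and an arc in $\rho_1$. We obtain a Jordan curve. It bounds a rectangle $Q$ whose left and right sides lie in $\sigma_{\pm1}$ and whose top and bottom sides lie in $\rho_{\pm1}$.

\medskip
\emph{The grid.} For large $n$, set
$$V_n=Q\cap\Fut(G_B^{-n}e^+),\qquad H_n=Q\cap\Past(G_A^{n}e^-).$$
The $V_n$ are relatively open and pairwise disjoint, and so are the $H_n$.

Let $\gamma=G_B^{-n}$, and let $\eta$ be a horizontal arc of $Q$. The set $\sigma_{-1}\cup\eta\cup\sigma_1$ joins the positions $-1$ and $1$ on the head side. The barrier $b_\gamma$ joins the tail side to position $0$ on the head side. So these two sets meet.

As $n\to\infty$, the set $P(\gamma e^-)$, which lies in the tail of $T^{-kn}e_{-1}$, shrinks to an endpoint of $e_0$. For large $n$ it therefore misses $Q\cup\sigma_{-1}\cup\sigma_1$. By \eqref{eq:disjoint}, $\Fut(\gamma e^+)$ misses $\sigma_{\pm1}$. It follows that $b_\gamma\cap Q$ is a compact subset of $V_n$ that meets every horizontal arc. By (R1), $V_n$ contains a vertical continuum. The same argument, with $\gamma=G_A^n$ and the paths $\rho_{\pm1}$, shows that $H_n$ contains a horizontal continuum.

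The edges $G_B^{-n}e^+$ and $G_A^ne^-$ are all at the same distance from $e_0$. Let $S$ and $U$ be the closures of the unions of the frontiers in $Q$ of the $V_n$ and of the $H_n$, respectively. By Lemma \ref{lm:future}(3), $S$ projects to a forward thin set and $U$ to a backward thin set. This contradicts Proposition \ref{pr:grid}, and Theorem \ref{th:finite} is proved. \qed

\section{Proof of the main result and of its applications}

\subsection{The sphere}

The following argument is that of Franks \cite{Fr}.

\begin{proposition}\label{pr:sphere}
The sphere has no almost minimal homeomorphism.
\end{proposition}

\begin{proof}
Suppose that $f$ is one. We may assume that it preserves the orientation. The set $K$ is an isolated invariant set and contains all periodic points. By \cite{FR}, it has a filtration pair $(N_1,N_0)$ of finite polyhedra, with $N_1$ not the whole sphere. In particular $K$ lies in the interior of $N_1\setminus N_0$, and $f$ induces a continuous self-map $\varphi$ of $N_1/N_0$ that is constant near the base point. This map agrees with $f$ at the points of $N_1\setminus N_0$ whose image is in $N_1\setminus N_0$. It sends all other points to the base point. The Lefschetz formula, applied to $f^n$ and to $\varphi^n$, gives
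$$2=\sum_{i=0}^2(-1)^i\operatorname{tr}\bigl(\varphi_*^n\mid H_i(N_1,N_0;\mathbb Q)\bigr).$$

Every component of $N_1$ contains a point with dense forward orbit, which an iterate of $\varphi$ sends to the base point. So $\varphi_*$ is nilpotent in degree $0$. Every triangle of $N_1$ not contained in $N_0$ has an interior point with dense backward orbit. For large $n$ the image of $\varphi^n$ misses these points, so $\varphi_*$ is nilpotent in degree $2$.

The eigenvalues $\lambda_j$ in degree $1$ thus satisfy $\sum_j\lambda_j^n+2=0$ for all large $n$. This contradicts the linear independence of the sequences $(\lambda^n)$, $\lambda\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

We may assume that $f$ preserves the orientation. By Proposition \ref{pr:sphere}, $\Sigma$ has positive genus. If the genus is at least two, Theorem \ref{th:finite} and the Lefschetz formula give a periodic point. It remains to prove (2) when there is a periodic point $p$.

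Let $P$ be a non-empty finite invariant set. It is contained in $K$. We first show that $f$ has finite order in the mapping class group of $(\Sigma,P)$.

The group $\pi_1(\Sigma\setminus P)$ is free of finite rank, hence residually finite. So it has a characteristic subgroup of finite index that contains no simple loop around a point of $P$. This subgroup defines a regular covering $\Sigma'\to\Sigma$ branched over every point of $P$, and $f$ lifts to $\Sigma'$. By the Riemann--Hurwitz formula, $\Sigma'$ has genus at least two. The lift is almost minimal by Lemma \ref{lm:cover}, so one of its iterates is isotopic to the identity by Theorem \ref{th:finite}.

We now use the theorem of Birman and Hilden, in the form proved by Maclachlan and Harvey \cite{MH}. It concerns a regular finite branched covering whose total space is closed of genus at least two. It says that a fiber preserving homeomorphism that is isotopic to the identity is isotopic to it through fiber preserving homeomorphisms. Such an isotopy descends to $\Sigma$ and fixes $P$. So $f$ has finite order relative to $P$.

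Taking for $P$ the orbit of $p$, we get $q\geq1$ such that $f^q$ fixes $p$ and is isotopic to the identity. Now let $P$ be any finite invariant set that contains $p$. The class of $f^q$ relative to $P$ has finite order. By Nielsen's realization theorem for cyclic groups, it contains a periodic homeomorphism $\phi$. This map fixes $p$ and is isotopic to the identity on $\Sigma$.

If $\phi$ were not the identity, all its fixed points would be isolated and of index $1$. Its Lefschetz number would be positive, whereas it equals $\chi(\Sigma)\leq0$. So $\phi$ is the identity. Thus $f^q$ fixes $P$ pointwise and is isotopic to the identity relative to $P$. Every finite set of periodic points lies in such a set $P$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{co:continuum}]
The closure of the set of points with non-dense orbit is compact and invariant. If it is totally disconnected, then $f$ is almost minimal. Each of the two hypotheses then contradicts Theorem \ref{th:main}.
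\end{proof}

\begin{proof}[Proof of Corollary \ref{co:pA}]
Suppose that $f$ is minimal on $M\setminus\Lambda$, and let $W$ be a component of this set. A dense orbit meets $W$ more than once, so $W$ is periodic. The first return map $g$ is minimal on $W$. It extends to an almost minimal homeomorphism of the end compactification $\Sigma$ of $W$, which has positive genus by Theorem \ref{th:main}.

Let $W_0\subset W$ be a compact connected subsurface with the same genus as $W$. Let $W_0^+$ be the union of $W_0$ and of the components of $M\setminus W_0$ that are disks. The boundary curves of $W_0^+$ are essential in $M$. As $W_0$ grows to exhaust $W$, the isotopy class of $W_0^+$ stabilizes, because its Euler characteristic is non-increasing and bounded below. The limiting class is invariant by $g$. The mapping class of $g$ on $M$ preserves no essential multicurve, so $W_0^+=M$ for all large $W_0$.

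Both $M$ and $\Sigma$ are then obtained by capping the boundary circles of $W_0$ with disks. So the natural maps from $\pi_1(W)$ to $\pi_1(M)$ and to $\pi_1(\Sigma)$ are onto and have the same kernel. The mapping class of $g$ on $\Sigma$ is therefore pseudo-Anosov or Anosov. It has infinite order and forces periodic points, which contradicts Theorem \ref{th:main}.

For the last assertion, take for $\Lambda$ the closure of the set of points with non-dense orbit. If $\Lambda\neq M$, then $f$ is minimal on $M\setminus\Lambda$, which we have just excluded.
\end{proof}

\end{document}
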